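\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{convention*}{Convention}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\cusp}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\sll}{\mathfrak{sl}_2(\mathbb C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Growth of the non--abelian Reidemeister torsion]
{Growth of the non--abelian Reidemeister torsion for two--bridge knots
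and for manifolds of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the adjoint Reidemeister torsion at the holonomy, uniformly
over all hyperbolic two--bridge knots. Its modulus grows at least
exponentially with the volume, and it lies between two positive powers of
the determinant, up to a constant factor. Hence only finitely many
two--bridge knots have torsion below a given bound. We also prove
exponential growth and finiteness for closed hyperbolic $3$-manifolds with
bounded rank and injectivity radius bounded below.
\end{abstract}

\maketitle

\section{Introduction}

The holonomy of a hyperbolic $3$-manifold acts on $\sll$, and the
Reidemeister torsion of this local system is a topological invariant. Its
theory is due to Porti~\cite{Po}. It is called the adjoint, or
non--abelian, torsion, and it appears as the constant term in refinements
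of the volume conjecture.

Dubois, Huynh and Yamaguchi~\cite{DHY} computed this invariant for twist
knots, with two--bridge knots as their stated goal. They also observed, and
sketched a proof, that it grows like the cube of the number of crossings.
Exact formulas have since been found for genus one two--bridge knots by
Tran~\cite{Tr}, and for all two--bridge knots by Ohtsuki--Takata~\cite{OT},
Yoon~\cite{Yo}, Garoufalidis--Yoon~\cite{GY} and March\'e--Yoon~\cite{MY}.
These formulas are evaluated at an algebraic number which depends on the
knot, and they do not say how large the result is.

The size of the torsion is understood in a few limits. These are Dehn
fillings of a fixed manifold~\cite{Po}, sequences of manifolds which
converge locally to $\mathbb H^3$~\cite{BV,ABB}, and a fixed manifold with
coefficients of growing dimension~\cite{Mu,MP}. For knots, a correlation
between twisted torsions and the volume has been observed
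experimentally~\cite{DFJ,FJ}. One would like to know whether the adjoint
torsion must grow with the volume, and so whether it determines a manifold
up to finitely many possibilities.

This paper answers both questions for two classes of manifolds with
unbounded volume. For the two--bridge knot $K=C(a_1,\dots,a_n)$,
Theorem~\ref{thm:main} gives
\[
\log|\T^K_\mu|=3\sum_{k=1}^n\log a_k+O(n)
\qquad\text{and}\qquad
\log|\T^K_\mu|\geqslant cn-C,
\]
with universal constants and $c>0$. The first estimate extends the cubic
law of~\cite{DHY} to every twist region of every two--bridge knot. The
second shows that the error term cannot cancel the growth.
Theorem~\ref{thm:closed} shows that the logarithm of the torsion is
comparable to the volume for all closed hyperbolic manifolds of bounded
rank and injectivity radius bounded below. We do not settle the question
for arbitrary hyperbolic $3$-manifolds, and our constants, which come from
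compactness arguments, are not explicit.

Several known ideas enter the proofs. We use the geometric triangulations
of Gu\'eritaud and Futer~\cite{GF}, Bowditch's Markoff maps~\cite{Bo}, and
the structure theorem of Biringer and Souto~\cite{BS}. Our formula for the
torsion is a version, in trace coordinates, of the tridiagonal determinant
of~\cite{OT}. Its lower bound rests on the positivity found by Neumann and
Zagier~\cite{NZ}, in the form of Weyl's classical identity for Jacobi
matrices. For a single surface bundle the analogous hyperbolicity is due to
Kapovich~\cite{Ka}. The main work here is to make such estimates uniform,
although the tetrahedra can become flat.

\section*{Organization}

Section~\ref{sec:knots} fixes the combinatorics of two--bridge knots.
Section~\ref{sec:char} gives uniform estimates for their holonomy.
Section~\ref{sec:torsion} recalls the torsion and writes it as a Wronskian.
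The result for two--bridge knots is stated, proved and illustrated in
Section~\ref{sec:main}. Closed manifolds are treated in
Section~\ref{sec:closed}.

\section{Two--bridge knots}\label{sec:knots}

Let $K$ be the two--bridge knot of slope $q/p$, so that $p=\det K$. Its
exterior $E$ is the union of two rational tangle exteriors $E^+$ and $E^-$,
of slopes $\infty$ and $q/p$, along a four--holed sphere $S$.

\begin{notation*}
Let $\sigma_0,\dots,\sigma_m$ be the Farey triangles crossed by the geodesic
from $\infty$ to $q/p$. For $1\leqslant j\leqslant m$, let $L_j$ and $R_j$
be the left and right endpoints of the edge $e_j=\sigma_{j-1}\cap\sigma_j$.
For $1\leqslant j<m$, put $\e_j=1$ if $R_j=R_{j+1}$, and $\e_j=-1$ if
$L_j=L_{j+1}$. For $1<j<m$, put
\[
\eta_j=\tfrac12(\e_{j-1}+\e_j)\in\{-1,0,1\},
\]
and call $j$ a \emph{hinge} if $\eta_j=0$. Let $j_1<\dots<j_{n-1}$ be the
hinges, and set $j_0=1$, $j_n=m$. The $k$-th \emph{block} is
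$[j_{k-1},j_k]$, and its length is $b_k=j_k-j_{k-1}$. The edges $e_j$ of a
block have a common endpoint, its \emph{pivot}.
\end{notation*}

The knot is hyperbolic exactly when $n\geqslant2$, which we assume. Its
alternating Conway form is then $C(a_1,\dots,a_n)$, where $a_1=b_1+1$,
$a_n=b_n+1$, and $a_k=b_k$ otherwise. The recursion for continued fractions
gives
\begin{equation}\label{eq:det}
\prod a_k\leqslant p\leqslant 2^n\prod a_k,\qquad p\geqslant 2^{n/2}.
\end{equation}

\begin{fact}[{\cite[Appendix]{GF}}]\label{fact:GF}
The Sakuma--Weeks triangulation of $S^3\setminus K$ has one layer of two
tetrahedra for each $e_j$ with $1<j<m$. This layer performs the diagonal
exchange from $\sigma_{j-1}$ to $\sigma_j$ on $S$. In the complete
hyperbolic structure all these tetrahedra are nondegenerate and positively
oriented. Moreover $\vol(K)<2v_8(n-1)$, where $v_8$ is the volume of the
regular ideal octahedron.
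\end{fact}

\begin{convention*}
Until Section~\ref{sec:closed}, the letters $c$ and $C$ denote positive
universal constants, which may change from line to line. The constants
implicit in $O(\cdot)$ and $\asymp$ are also universal.
\end{convention*}

\section{On the character variety of the bridge sphere and the holonomy}
\label{sec:char}

\subsection{Review on trace coordinates}

Let $\mathcal X$ be the variety of $\SL$-characters of $\pi_1(S)$ with trace
$2$ on the four boundary curves. For a slope $s$, put
$A(s)=2-\tr\alpha_s$, where $\alpha_s\subset S$ is the simple closed curve
of slope $s$. If $A_1,A_2,A_3$ are the values on a Farey triangle, then
Fricke's relation identifies $\mathcal X$ with the cubic surface
\begin{equation}\label{eq:cubic}
(A_1+A_2+A_3)^2=A_1A_2A_3 .
\end{equation}
The values $A_1,A_2,A_3'$ on an adjacent triangle satisfy
\begin{equation}\label{eq:flip}
A_3+A_3'=A_1A_2-2(A_1+A_2),\qquad A_3A_3'=(A_1+A_2)^2 .
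\end{equation}
Equivalently $A=\phi^2$ for a Markoff map $\phi$, that is, a function with
$\phi_1^2+\phi_2^2+\phi_3^2=\phi_1\phi_2\phi_3$ and
$\phi_3+\phi_3'=\phi_1\phi_2$ (see~\cite{Bo,LS}).

Where $A_1A_2A_3\neq0$, the ratios $A_1/A_3$ and $A_2/A_3$ are coordinates
on $\mathcal X$. There the residue form of~\eqref{eq:cubic} is
\begin{equation}\label{eq:omega}
\omega=\frac{dA_1\wedge dA_2}{A_3'-A_3}
=d\log\frac{A_1}{A_3}\wedge d\log\frac{A_2}{A_3}.
\end{equation}
Up to sign it does not depend on the triangle.

\subsection{The holonomy representation}

Lift the holonomy of $K$ to a representation $\rho$ in $\SL$ with meridians
of trace $2$, and restrict it to $S$. Then $A(\infty)=A(q/p)=0$. Put
\[
U=A(R_1),\qquad U'=A(R_m).
\]
Up to sign, these are the Riley parameters of the upper and lower pairs of
meridians. By~\eqref{eq:flip}, the values of $A$ on $\sigma_1$ are
$U,-U,-U^2$, and those on $\sigma_{m-1}$ are $U',-U',-U'^2$. Set
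\[
z_j=A(L_j)/A(R_j),\qquad\text{so that } z_1=z_m=-1 .
\]

We translate Fact~\ref{fact:GF} into these coordinates
(compare~\cite[Sections~4 and~5]{LS}). Write each parabolic meridian as
$w\mapsto w+\det(v,w)v$, with $v\in\C^2$. An arc of slope $s$ joins two
punctures, and $\alpha_s$ is the product of the corresponding meridians, so
$A(s)=\det(v,v')^2$. This is nonzero if the arc is an edge of the
triangulation. The Shimizu--Leutbecher lemma therefore gives
\begin{equation}\label{eq:shimizu}
|A(s)|\geqslant1\quad\text{for every vertex $s$ of }
\sigma_1,\dots,\sigma_{m-1}.
\end{equation}
In a tetrahedron of the layer $e_j$, the products of these determinants
over the pairs of opposite edges are $\pm A(L_j)$, $\pm A(R_j)$ and
$\pm(A(L_j)+A(R_j))$. By the Pl\"ucker relation, its shape at the two
diagonals is $-z_j^{\pm1}$. The exponent does not depend on $j$, since
$\mathrm{SL}_2(\Z)$ is transitive on oriented Farey edges. After replacing
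$\rho$ by its complex conjugate if necessary, we get
\[
\im z_j>0\qquad(1<j<m).
\]
Write $z_j=e^{2\xi_j}$ with $0<\im\xi_j\leqslant\pi/2$.

\begin{lemma}\label{lem:rec}
For $1<j<m$ we have, with the principal branch of the logarithm,
\begin{equation}\label{eq:rec}
\e_{j-1}\xi_{j-1}+\e_j\xi_{j+1}=\eta_j\xi_j+\log(2\cosh\xi_j).
\end{equation}
\end{lemma}

\begin{proof}
The second equation of~\eqref{eq:flip} reads
\begin{equation}\label{eq:recz}
z_{j-1}^{\e_{j-1}}z_{j+1}^{\e_j}=z_j^{\eta_j-1}(1+z_j)^2,
\end{equation}
so~\eqref{eq:rec} holds modulo $\pi\ii$. The imaginary parts of both sides
lie in $(0,\pi]$ if $\eta_j=1$, in $[-\pi,0)$ if $\eta_j=-1$, and in
$(-\pi/2,\pi/2)$ if $\eta_j=0$.
\end{proof}

The first part of the next lemma is Bowditch's connectedness
argument~\cite{Bo}.

\begin{lemma}\label{lem:bounds}
Each $e_j$ has an endpoint with $|A|\leqslant4$. Each pivot, and each
endpoint of $e_{j_0},\dots,e_{j_n}$, has $|A|\leqslant36$. For $1<j<m$ we
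have $|A(L_j)+A(R_j)|\geqslant1$.
\end{lemma}

\begin{proof}
Suppose the values $\phi_1,\phi_2$ on $e_j$ both have modulus greater than
$2$. One of the two adjacent vertices has
$|\phi_3|\geqslant|\phi_1\phi_2|/2>\max(|\phi_1|,|\phi_2|)$. The next value
beyond the edge $(\phi_1,\phi_3)$ is $\phi_1\phi_3-\phi_2$, of modulus
greater than $|\phi_1\phi_3|/2$, and similarly beyond $(\phi_2,\phi_3)$. By
induction $\phi$ has no zero on that side of $e_j$. This is absurd, because
$e_j$ separates $\infty$ from $q/p$.

It follows that a pivot with $|\phi|>2$ lies in a triangle whose other two
values have modulus at most $2$. Then $|\phi|^2\leqslant4|\phi|+8$, and so
$|\phi|<6$. Both endpoints of a hinge edge are pivots, and $|A|$ takes the
same value at both endpoints of $e_1$, and likewise of $e_m$. The last
assertion follows from~\eqref{eq:flip} and~\eqref{eq:shimizu}.
\end{proof}

By~\eqref{eq:flip} and~\eqref{eq:shimizu}, the values of $A$ on $e_j$ and
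the number $\xi_j$ are therefore bounded in terms of the distance from $j$
to $\{j_0,\dots,j_n\}$.

\subsection{The holonomy in a long twist region}

Consider a block $[j,j+b]$ with sign $\e=\e_j$, and put
$Y_t=e^{\e\xi_{j+t}}$ for $0\leqslant t\leqslant b$. These numbers lie in
one closed quadrant. Since $Y_t^2$ is a value of $A$ divided by the value
at the pivot, we have $|Y_t|\geqslant1/6$. The numbers
$Y_0,Y_1,Y_{b-1},Y_b$ are bounded. Eq.~\eqref{eq:rec} becomes
$Y_{t-1}Y_{t+1}=1+Y_t^2$. Hence
\begin{equation}\label{eq:x}
x=\frac{Y_t^2+Y_{t+1}^2+1}{Y_tY_{t+1}}
\ \text{ is independent of $t$, and }\ Y_{t-1}+Y_{t+1}=xY_t .
\end{equation}

\begin{lemma}\label{lem:fan}
For large $b$ we have $x=2\cos(\pi/b)+O(b^{-3})$ and, with a sign
independent of $t$,
\[
Y_t=\pm\frac{\ii b}{\pi}\sin\frac{\pi t}{b}+O(1).
\]
In particular $\sum_{t=1}^{b-1}Y_t^2=-b^3/(2\pi^2)+O(b^2)$.
\end{lemma}

\begin{proof}
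Multiply the recursion in~\eqref{eq:x} by $s_t=\sin(\pi t/b)$ and sum:
\begin{equation}\label{eq:sine}
\Big(x-2\cos\frac\pi b\Big)\sum_{t=1}^{b-1}s_tY_t=s_1(Y_0+Y_b)=O(b^{-1}).
\end{equation}
As the $Y_t$ lie in a quadrant, the sum has modulus at least
$2^{-1/2}\sum s_t|Y_t|\geqslant cb$. So $x=2\cos\vartheta$ for a complex
number $\vartheta=O(b^{-1})$. Solving the recursion gives
\[
Y_t=Y_0\cos t\vartheta+\beta\,\frac{\sin t\vartheta}{\sin\vartheta},
\qquad \beta=Y_1-Y_0\cos\vartheta,
\]
where the quotient means $t$ if $\vartheta=0$. By~\eqref{eq:x},
$\beta^2=-1-Y_0^2\sin^2\vartheta$. Thus
\[
Y_t=\pm\ii\,\frac{\sin t\vartheta}{\sin\vartheta}+O(1).
\]
In particular $|Y_t|\geqslant t/2-C$ for $t\leqslant cb$, so the sum
in~\eqref{eq:sine} has modulus at least $cb^2$. This gives the estimate for
$x$. Hence $\pm\vartheta=\pi/b+O(b^{-2})$, and the lemma follows.
\end{proof}

\subsection{On limits at a hinge}\label{sec:limits}

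Take any sequence of hyperbolic two--bridge knots, each with a chosen
hinge, and shift the indices so that this hinge is $0$. After passing to a
subsequence, the ranges of indices converge to an interval $I\subset\Z$,
each $\e_t$ is eventually constant, and each $\xi_t$ converges. We call the
result a \emph{limit at a hinge}.

In such a limit $0\leqslant\im\xi_t\leqslant\pi/2$, and $\xi_t=\pi\ii/2$ at
any endpoint of $I$. At the other indices $\cosh\xi_t$ lies in the closed
right half--plane, and it is nonzero by Lemma~\ref{lem:bounds}.
So~\eqref{eq:rec} and~\eqref{eq:recz} still hold.

\begin{lemma}\label{lem:flat}
In a limit at a hinge, no two consecutive $z_t$ are real.
\end{lemma}

\begin{proof}
Otherwise every $z_t$ is real, by~\eqref{eq:recz}. Put $\ell_t=\re\xi_t$
and $\gamma_t=1-\frac2\pi\im\xi_t\in\{0,1\}$, and consider
\[
\Phi_t=\e_t(\gamma_t\ell_{t+1}-\gamma_{t+1}\ell_t).
\]
Eq.~\eqref{eq:rec} says that
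$\e_t(\xi_{t+1}-\xi_t)-\e_{t-1}(\xi_t-\xi_{t-1})$ equals
$G_t=\log(2\cosh\xi_t)-\eta_t\xi_t$. Therefore
\[
\Phi_t-\Phi_{t-1}=\gamma_t\re G_t+\frac2\pi\ell_t\im G_t=
\begin{cases}
\log(2\cosh\ell_t)-\eta_t\ell_t&\text{if }\gamma_t=1,\\
|\ell_t|-\eta_t\ell_t&\text{if }\gamma_t=0.
\end{cases}
\]
So $\Phi$ is nondecreasing. At a hinge it increases by at least a fixed
$c>0$. This is clear if $\gamma_t=1$. If $\gamma_t=0$, it follows from
$2|\sinh\ell_t|=2|\cosh\xi_t|\geqslant1/36$, which holds by
Lemma~\ref{lem:bounds}. On the other hand, $\Phi_t$ is uniformly bounded at
hinges. Hence the limit has finitely many hinges.

Now $\Phi$ vanishes at each end of $I$. If that end is finite, then
$\gamma=\ell=0$ at the endpoint. If it is infinite, it is a limit of blocks
whose lengths tend to infinity. By Lemma~\ref{lem:fan} the real numbers
$z_t$ are then negative far out in this end, so $\gamma_t=0$ there. Thus
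$\Phi$ is identically zero, which contradicts its increase at the
hinge~$0$.
\end{proof}

\section{Review on the non--abelian Reidemeister torsion}
\label{sec:torsion}

\subsection{Definitions}

We follow the convention of~\cite{DHY}, in which an acyclic complex
$C_2\to C_1$ has torsion $\pm\det\partial_2$. Only moduli are considered.

Let $P\in\sll$ be a nonzero vector fixed by the peripheral subgroup, and
let $\gamma$ be the meridian $\mu$ or the longitude $\lambda$. The twisted
homology $H_*(E;\sll)$ has the basis $[\gamma]\otimes P$,
$[\partial E]\otimes P$. The torsion in this basis is $\T^K_\gamma$, and it
does not depend on $P$. If $\cusp$ is the cusp shape, then
\begin{equation}\label{eq:change}
|\T^K_\lambda|=|\cusp|\,|\T^K_\mu| .
\end{equation}
For a closed hyperbolic manifold $M$ the twisted homology vanishes, and we
write $\T(M)$ for the torsion. For these facts see~\cite{Po}.

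For a free group, the torsion is a volume form on the variety of
irreducible characters. Write $t_i,t_{ij},t_{ijk}$ for the traces of the
generators and of their products.

\begin{fact}[\cite{HP}]\label{fact:HP}
Up to universal nonzero factors, the torsion forms of the free groups of
ranks $2$ and $3$ are
\[
dt_1\wedge dt_2\wedge dt_{12}\qquad\text{and}\qquad
\frac{dt_1\wedge dt_2\wedge dt_3\wedge dt_{12}\wedge dt_{13}\wedge dt_{23}}
{t_{123}-t_{213}}.
\]
\end{fact}

The second form is the residue form of Fricke's hypersurface in $\C^7$.

\subsection{The torsion as a Wronskian}

Near the holonomy, the $\xi_j$ are holomorphic functions on $\mathcal X$
which satisfy~\eqref{eq:rec}, and any two consecutive ones are coordinates.
So the values $v_j$ of the $d\xi_j$ identify the tangent plane of
$\mathcal X$ with the solutions of
\begin{equation}\label{eq:lin}
\e_{j-1}v_{j-1}+\e_jv_{j+1}=d_jv_j,\qquad
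d_j=\eta_j+\frac{z_j-1}{z_j+1}\qquad(1<j<m).
\end{equation}
Let $f$ and $g$ be the solutions with $(f_1,f_2)=(0,1)$ and
$(g_{m-1},g_m)=(1,0)$. Their Wronskian
\[
\Delta=\e_j(f_{j+1}g_j-f_jg_{j+1})=\pm f_m
\]
does not depend on $j$.

\begin{proposition}\label{prop:formula}
We have $|\T^K_\mu|=|\Delta|\,/\,(2|UU'|)$. In particular
$|\T^K_\mu|\asymp|\Delta|$.
\end{proposition}

\begin{proof}
Take $P=\rho(\mu)-I$. Under the trace form, the cycle $\mu\otimes P$ is the
differential of $\tr\mu$. Give $\partial E$ a product cell structure. For
$X\in\{E,E^+,E^-,S\}$, let $D_*(X)\subset C_*(X;\sll)$ be spanned by the
chains $(e\times\mu)\otimes P$, where $e$ is a cell of the longitude lying
in $X$. This is a subcomplex because $P$ is invariant. Let
$\overline C_*(X)$ be the quotient, with the induced volumes.

The complex $D_*(E)$ is the chain complex of a circle, shifted by one
degree. Its natural homology basis maps to the basis which defines
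$\T^K_\mu$. So $\overline C_*(E)$ is acyclic, with torsion $\pm\T^K_\mu$.

The spaces $E^\pm$ and $S$ collapse to graphs of ranks $2$ and $3$, and
$\rho$ is irreducible on them. For these spaces $H_1(X;\sll)$ is the
cotangent space of the character variety, and $D_*(X)$ contributes the
differentials of the meridian traces. These differentials are independent;
for $S$, this is the smoothness of~\eqref{eq:cubic} at our point. Thus
$\overline C_*(X)$ has homology only in degree one, where it is the
cotangent space of the locus with meridian traces $2$. Dividing the forms
of Fact~\ref{fact:HP} by the differentials of the meridian traces, we find
that the torsion forms of $\overline C_*(E^+)$, $\overline C_*(E^-)$ and
$\overline C_*(S)$ are universal multiples of $dU$, $dU'$ and $\omega$.

The Mayer--Vietoris sequence for $\overline C_*$ now gives
\[
|\T^K_\mu|=\kappa\,|\omega(\partial_U,\partial_{U'})|
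\]
with a universal constant $\kappa>0$. On the curve of characters of $E^+$
we have $d\xi_1=0$ and $d\xi_2=\pm dU/(2U)$. Hence
$\partial_U=\pm f/(2U)$, and likewise $\partial_{U'}=\pm g/(2U')$.
By~\eqref{eq:omega}, $\omega=\pm4\,d\xi_j\wedge d\xi_{j+1}$. So
$|\T^K_\mu|=\kappa|\Delta|/|UU'|$.

For the figure eight knot we have $m=3$, $\xi_2=\pi\ii/3$,
$|\Delta|=\sqrt3$ and $|U|=|U'|=1$. Also $|\cusp|=2\sqrt3$, and
$|\T^K_\lambda|=3$ by~\cite{DHY}. Hence $\kappa=1/2$. Finally
$1\leqslant|U|,|U'|\leqslant4$, by~\eqref{eq:shimizu} and
Lemma~\ref{lem:bounds}.
\end{proof}

\section{The growth of the torsion for two--bridge knots}\label{sec:main}

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that every hyperbolic two--bridge knot
$K=C(a_1,\dots,a_n)$ satisfies
\begin{enumerate}
\item $C^{-n}\prod_k a_k^3\leqslant|\T^K_\mu|\leqslant C^n\prod_k a_k^3$,
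\item $|\T^K_\mu|\geqslant c\,e^{cn}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
There are constants $c,C>0$ such that every hyperbolic two--bridge knot $K$
satisfies
\[
c\,(\det K)^c\leqslant|\T^K_\mu|\leqslant(\det K)^C
\qquad\text{and}\qquad |\T^K_\mu|\geqslant c\,e^{c\vol(K)}.
\]
Both lower bounds also hold for $\T^K_\lambda$. For any $N$, only finitely
many such knots have $|\T^K_\mu|\leqslant N$ or $|\T^K_\lambda|\leqslant N$.
\end{corollary}

\begin{proof}
By~\eqref{eq:det} and the theorem, $\log|\T^K_\mu|$ is at least
$3\log p-Cn$ and at least $cn-C$. A convex combination of these bounds
eliminates $n$. The upper bound follows from~\eqref{eq:det}, and the bound
by the volume from Fact~\ref{fact:GF}.

On the maximal cusp the longitude has length at least $1$, and the meridian
has length at most $2\pi$ by the Gromov--Thurston theorem. So
$|\cusp|\geqslant1/(2\pi)$, and~\eqref{eq:change} applies. Finally, there
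are finitely many two--bridge knots of each determinant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a solution $v$ of~\eqref{eq:lin} and $1\leqslant j<m$, put
\[
\|v\|_j=\big(|v_j|^2+|v_{j+1}|^2\big)^{1/2},\qquad
h_j(v)=\e_j\im(v_{j+1}\overline{v_j}).
\]
Lemma~\ref{lem:bounds} gives $|d_j|\leqslant10$, so
$\|v\|_j\asymp\|v\|_{j-1}$. Set $y_j=\im d_j>0$.
Multiplying~\eqref{eq:lin} by $\overline{v_j}$ gives
\begin{equation}\label{eq:weyl}
h_j(v)-h_{j-1}(v)=y_j|v_j|^2 .
\end{equation}
Since $h_1(f)=h_{m-1}(g)=0$, we have $h_j(f)\geqslant0\geqslant h_j(g)$ for
all $j$.

\medskip
\noindent\emph{The contribution of a hinge.}

\begin{claim}\label{claim:hinge}
For every hinge $j$,
\[
\sum_{t=\max(2,\,j-7)}^{j}y_t|f_t|^2\geqslant c\,\|f\|_j^2 .
\]
In particular $h_j(f)\geqslant c\|f\|_j^2$.
\end{claim}

\begin{proof}
Suppose not, and pass to a limit at a hinge as in
Subsection~\ref{sec:limits}. We may assume that the solutions $f/\|f\|_j$
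converge to a nonzero solution $v$ of the limit recursion. Then $y_tv_t=0$
throughout the range of summation. No two consecutive $v_t$ vanish. No two
consecutive $y_t$ vanish either, by Lemma~\ref{lem:flat}, because $y_t=0$
exactly when $z_t$ is real.

Suppose first that the range contains the index $t$ which follows the left
endpoint of $I$. Then $v_{t-1}=0$, so $v_t\neq0$. Also $z_{t-1}=-1$, so
$y_t\neq0$ by Lemma~\ref{lem:flat}. This is a contradiction.

Otherwise the range consists of eight indices, along which $v$ and $y$
vanish alternately. So $v_s=v_{s+2}=v_{s+4}=v_{s+6}=0$ for some $s$.
By~\eqref{eq:lin}, $d_t=0$ for $t=s+1,s+3,s+5$. As
$(z_t-1)/(z_t+1)\neq\pm1$, this forces $\eta_t=0$ and $\xi_t=0$ at these
three indices. For $t=s+2$ and $t=s+4$, Eq.~\eqref{eq:rec} now gives
$2e^{\eta_t\xi_t}\cosh\xi_t=1$, whence $\eta_t=0$ and $\xi_t=\pi\ii/3$. Then
Eq.~\eqref{eq:rec} at $t=s+3$ reads $0=\log2$, which is absurd.
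\end{proof}

\medskip
\noindent\emph{The contribution of a twist region.}

\begin{claim}\label{claim:block}
We have $\|f\|_{j_k}\asymp b_k^3\,\|f\|_{j_{k-1}}$ for
$1\leqslant k\leqslant n-1$, and $\|g\|_{j_{n-1}}\asymp b_n^3$.
\end{claim}

\begin{proof}
This is clear for blocks of bounded length, so consider a block $[j,j+b]$
with $b$ large. Denote by a dot the derivative along a tangent vector $v$,
so that $\dot Y_t=\e Y_tv_{j+t}$. Put
$W_t=\dot Y_{t+1}Y_t-\dot Y_tY_{t+1}$. Differentiating~\eqref{eq:x} gives
$W_t-W_{t-1}=\dot x\,Y_t^2$. By Lemma~\ref{lem:fan},
\begin{equation}\label{eq:shear}
W_{b-1}=W_0-\dot x\,\Big(\frac{b^3}{2\pi^2}+O(b^2)\Big).
\end{equation}
The linear map $(v_{j+t},v_{j+t+1})\mapsto(\dot x,W_t)$ has determinant
$-2$, and its entries are bounded for $t=0$ and $t=b-1$. Therefore
\[
\|v\|_j\asymp|\dot x|+|W_0|,\qquad
\|v\|_{j+b-1}\asymp|\dot x|+|W_{b-1}| .
\]
So for $v=f$ it suffices to prove that $|\dot x|\geqslant c\|f\|_j$.

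In the first block $Y_0^2=-1$ and $\dot Y_0=0$. Hence $x=Y_1/Y_0$ and
$\dot x=\pm x$, while $\|f\|_1=1$, as required. The same argument, read
backwards, proves the assertion on $g$.

In the other blocks $j$ is a hinge. Let $\theta$ be the tangent vector with
$\dot x=0$ and $W_t=1$. A direct check using~\eqref{eq:x} shows that, along
$\theta$,
\[
\dot Y_t=Y_{t+1}-\frac x2Y_t,\qquad
\dot Y_t^2=-1-\Big(1-\frac{x^2}4\Big)Y_t^2=O(1).
\]
In the middle of the block $|Y_t|\asymp b$, so there
$\theta_{j+t}=O(b^{-1})$. By the monotonicity in~\eqref{eq:weyl}, we get
$h_j(\theta)\leqslant Cb^{-2}$.

Now let $\dot x$ and $W_0$ refer to $f$, and write $f=W_0\theta+v'$. Then
$\|v'\|_j\leqslant C|\dot x|$ and $|W_0|\leqslant C\|f\|_j$. By
Claim~\ref{claim:hinge},
\[
c\|f\|_j^2\leqslant h_j(f)\leqslant Cb^{-2}\|f\|_j^2+C|\dot x|\,\|f\|_j .
\]
For large $b$ this gives $|\dot x|\geqslant c\|f\|_j$.
\end{proof}

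\medskip
\noindent\emph{End of the proof.}
Let $j=j_{n-1}$ be the last hinge. Write $g=\tau f+g'$, with $g'$
orthogonal to $f$ for the norm $\|\cdot\|_j$. Then
$|\Delta|=\|f\|_j\|g'\|_j$. By Claim~\ref{claim:hinge},
\[
0\geqslant h_j(g)\geqslant c\,\|\tau f\|_j^2-C\,\|g\|_j\|g'\|_j ,
\]
which implies $\|g'\|_j\geqslant c\|g\|_j$. By
Proposition~\ref{prop:formula},
\begin{equation}\label{eq:product}
|\T^K_\mu|\asymp\|f\|_{j_{n-1}}\,\|g\|_{j_{n-1}} .
\end{equation}
As $b_k\leqslant a_k\leqslant2b_k$, Claim~\ref{claim:block} gives
assertion~(1).

For $9\leqslant k\leqslant n-1$ we have $j_{k-8}\leqslant j_k-8$. So
Claim~\ref{claim:hinge} and~\eqref{eq:weyl} give
\[
h_{j_k}(f)-h_{j_{k-8}}(f)\geqslant c\|f\|_{j_k}^2
\geqslant c\,h_{j_k}(f)\geqslant c\,h_{j_{k-8}}(f).
\]
Also $h_{j_1}(f)\geqslant c$, by Claims~\ref{claim:hinge}
and~\ref{claim:block}. Hence
$\|f\|_{j_{n-1}}^2\geqslant h_{j_{n-1}}(f)\geqslant ce^{cn}$. Since
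$\|g\|_{j_{n-1}}\geqslant c$, assertion~(2) follows
from~\eqref{eq:product}. \qed

\subsection{Examples}

\begin{enumerate}
\item For $5_2=C(3,2)$ we have $m=4$ and $f_4=1-d_2d_3$, where
$d_2\approx3.755+1.490\,\ii$ and $d_3\approx-0.325+1.125\,\ii$. With
$|UU'|\approx2.325$ this gives $|\T^K_\mu|\approx1.16$. As
$|\cusp|\approx3.88$, we get $|\T^K_\lambda|\approx4.5$. This agrees with
the value $13u^2-7u+19$ in the tables of~\cite{DHY}, at
$u\approx0.215+1.307\,\ii$.

\item For the twist knot $C(a,2)$ we have $x^2=\pm U=-U'^2$ in the first
block. So $|\dot x|\to2$ for $f$ as $a\to\infty$, and $|\dot x|=2|U'|$
for~$g$. By~\eqref{eq:shear}, $|\Delta|\sim|U'|\,a^3/\pi^2$. Since
$|U|\to4$ and $|\cusp|\to2\sqrt2$, we obtain
\[
|\T^K_\mu|\sim\frac{a^3}{8\pi^2},\qquad
|\T^K_\lambda|\sim\frac{\sqrt2\,a^3}{4\pi^2}.
\]
This is the constant given by the surgery argument sketched in~\cite{DHY}.
\end{enumerate}

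\section{The growth of the torsion for manifolds of bounded rank}
\label{sec:closed}

\subsection{Statement of the result}

\begin{theorem}\label{thm:closed}
For every $k\geqslant2$ and $r>0$ there are constants $c,C>0$ with the
following property. Let $M$ be a closed orientable hyperbolic $3$-manifold
with injectivity radius at least $r$, whose fundamental group is generated
by $k$ elements. Then
\[
c\vol(M)-C\leqslant\log|\T(M)|\leqslant C\vol(M).
\]
In particular, only finitely many such manifolds have $|\T(M)|$ below a
given bound.
\end{theorem}

In this section, constants and the word ``bounded'' depend only on $k$ and
$r$. We use the following form of the main theorem of Biringer and Souto.

\begin{fact}[\cite{BS}]\label{fact:BS}
There is $D\geqslant1$ such that every $M$ as above contains at most $D$
disjoint \emph{product regions} $V\cong\Sigma\times[0,1]$, where $\Sigma$
is a closed connected orientable surface of genus at most $D$. The
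complement of their union is covered by at most $D$ balls of radius $D$.
Each point of a region $V$ is within distance $D$ of an embedded surface of
diameter at most $D$ which is isotopic in $V$ to $\Sigma\times\{1/2\}$.
\end{fact}

We call any surface in this isotopy class a \emph{level surface}.

\subsection{Proof of Theorem~\ref{thm:closed}}

Triangulate $M$ by simplices of diameter at most $1$ which are uniformly
bi--Lipschitz to a standard simplex. The adjoint bundle has a canonical
Hermitian metric, whose determinant is parallel. Evaluating it at
barycentres gives inner products on the twisted cochains, for which the
coboundary $\delta$ is bounded.

\begin{claim}\label{claim:green}
There is an operator $\mathcal G$ on $C^*(M;\sll)$ such that
$\delta\mathcal G\beta=\beta$ for every cocycle $\beta$. For every
subcomplex $X$ at distance $d\geqslant0$ from the support of $\beta$, it
satisfies $\|(\mathcal G\beta)|_X\|\leqslant Ce^{-cd}\|\beta\|$. Moreover
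$\big|\log|\T(M)|\big|\leqslant C\vol(M)$.
\end{claim}

\begin{proof}
The Hodge Laplacians with adjoint coefficients are bounded below by a
positive universal constant~\cite[Lemma~4.1]{BV}. In bounded geometry, the
$L^2$ de Rham and simplicial complexes are homotopy equivalent with uniform
bounds~\cite{Do}. That comparison is local. It applies to our coefficients
because on balls of bounded radius there are flat frames uniformly
comparable to orthonormal ones.

So the simplicial Laplacian $\square$ has spectrum in an interval $[c,C]$.
This gives the bound on the torsion. Put $\mathcal G=\delta^*\square^{-1}$.
In the series $\square^{-1}=C^{-1}\sum_l(1-\square/C)^l$, the $l$-th power
has norm at most $(1-c/C)^l$ and moves supports by $O(l)$. The decay
follows.
\end{proof}

\medskip
\noindent\emph{Choice of cutting surfaces.}
In a product region $V$, let $\gamma\colon[0,w]\to V$ be a shortest path
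between the two boundary components, parametrized by length. Every level
surface meets $\gamma$, so $V$ lies within distance $2D$ of $\gamma$. If
$w_{\max}$ is the largest of the lengths $w$, then
\begin{equation}\label{eq:width}
\vol(M)\leqslant C(1+w_{\max}).
\end{equation}
The point $\gamma(s)$ is at distance $\min(s,w-s)$ from $\partial V$.

\begin{claim}\label{claim:surface}
There is a constant $L>10D$ such that, for $L\leqslant s\leqslant w-L$, the
ball of radius $3D$ about $\gamma(s)$ contains a level surface $F_s$ with
the following properties. It is a subcomplex of a subdivision of bounded
complexity. On $F_s$, the map $\delta_0$ has a bounded left inverse and
$\delta_1$ has a bounded right inverse. Finally $H^1(F_s;\sll)\neq0$.
\end{claim}

\begin{proof}
Let $Z$ be the union of the simplices meeting the closed ball of radius
$2D$ about $\gamma(s)$. Its interior contains a level surface. There are
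finitely many possibilities for the complex $Z$, for the genus of this
surface, and for its class in $H_2(Z;\Z/2)$. For each possibility fix one
connected orientable PL surface with these data, and let $F_s$ be that
surface. It separates the two ends of $V$ and has the genus of $\Sigma$, so
it is a level surface. Its complexity is bounded independently of $L$.

The holonomy of $F_s$ is non--elementary. Otherwise $F_s$ lifts to
$\mathbb H^3$, or to the cover of $M$ given by its infinite cyclic image.
In the second case the lift contains an essential loop of bounded length.
The core geodesic then has bounded length, and it is at bounded distance
from the lift because its length is at least $2r$. In both cases the lift
lies in a ball or a solid torus of bounded diameter, where it is
null--homologous. For large $L$ this makes $F_s$ null--homologous in $V$,
which is false.

Thus $H^0(F_s;\sll)=0$. By duality $H^2(F_s;\sll)=0$, and so
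$\dim H^1(F_s;\sll)=-3\chi(F_s)>0$. The holonomy of $F_s$ has boundedly
many generators of bounded displacement. An algebraic limit of such
non--elementary discrete groups is non--elementary~\cite{JK}. The bounds on
the inverses follow by compactness.
\end{proof}

By Claim~\ref{claim:green} and~\eqref{eq:width}, we may assume that
$w_{\max}\geqslant4L$. In each region with $w\geqslant4L$, take the three
disjoint surfaces $F_L$, $F_{w/2}$ and $F_{w-L}$. Subdivide so that they
are subcomplexes; Claim~\ref{claim:green} remains valid.

Let $B$ be obtained from $M$ by removing the open products between $F_L$
and $F_{w-L}$. The $2D$-neighbourhood of $\gamma([L+6D,w-L-6D])$ lies in the
part removed. So $B$ is covered by boundedly many bounded balls, and it has
boundedly many simplices. Let $F$ be the union of the middle surfaces
$F_{w/2}$, and let $Q$ be $M$ cut along $F$. Then $Q$ is $B$ with collars
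attached.

\medskip
\noindent\emph{The gluing formula.}
Taking the jump of a cochain across $F$ gives an exact sequence
\[
0\to C^*(M;\sll)\to C^*(Q;\sll)\to C^*(F;\sll)\to0 .
\]
As $M$ is acyclic, $B$ has cohomology only in degree one, and there is an
isomorphism $J\colon H^1(B)\cong H^1(Q)\to H^1(F)$. By multiplicativity of
the torsion,
\begin{equation}\label{eq:glue}
|\T(M)|=|\det J|\;\frac{\tau(B)}{\tau(F)},\qquad
\tau=\frac{\det'\delta_1}{\det'\delta_0\,\det'\delta_2}.
\end{equation}
Here $\det J$ is computed in orthonormal bases, and $\det'$ is the product
of the nonzero singular values. By Claim~\ref{claim:surface},
$\tau(F)\leqslant C$.

\begin{claim}\label{claim:B}
We have $\tau(B)\geqslant c$.
\end{claim}

\begin{proof}
Since $B$ has bounded size, it suffices to show that every exact
$\beta\in C^2(B)$ has a primitive of norm at most $C\|\beta\|$. By
Claim~\ref{claim:surface} there is $\alpha\in C^1(B)$ with
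$\|\alpha\|\leqslant C\|\beta\|$ and $\delta\alpha=\beta$ on $\partial B$.
Then $\beta-\delta\alpha$ extends by zero to a cocycle on $M$, and
$\alpha+\mathcal G(\beta-\delta\alpha)|_B$ is the required primitive.
\end{proof}

\begin{claim}\label{claim:J}
We have $|\det J|\geqslant c\,e^{cw_{\max}}$.
\end{claim}

\begin{proof}
Let $\zeta$ be a $1$-cocycle on one component $F_{w/2}$ of $F$. Define
$\tilde\zeta\in C^1(Q)$ to be $\zeta$ on one of the two copies of this
surface, and zero elsewhere. Then $\delta\tilde\zeta$ vanishes on
$\partial Q$, so it is a cocycle on $M$, supported next to $F_{w/2}$. The
cochain $\tilde\zeta-\mathcal G\delta\tilde\zeta$ is a cocycle on $Q$ with
jump $\zeta$. Its restriction to $B$ is
$-(\mathcal G\delta\tilde\zeta)|_B$, and it represents $J^{-1}[\zeta]$.

The distance from $F_{w/2}$ to $B$ is at least $w/2-L-6D$. By
Claim~\ref{claim:green},
\[
\|J^{-1}[\zeta]\|\leqslant Ce^{-cw}\|\zeta\| .
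\]
The dimension of $H^1(F)$ is bounded, and each component of $F$ contributes
to it. Hadamard's inequality gives $|\det J^{-1}|\leqslant Ce^{-cw_{\max}}$.
\end{proof}

Eqs.~\eqref{eq:width} and~\eqref{eq:glue}, with Claims~\ref{claim:B}
and~\ref{claim:J}, give the lower bound of the theorem. The upper bound is
in Claim~\ref{claim:green}. The last assertion holds because only finitely
many closed hyperbolic $3$-manifolds have bounded volume and injectivity
radius at least $r$. \qed

\end{document}
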